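\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\loc}{{\rm loc}}

\title[Point interactions and stability of superoscillations]{Arrays of Generalized Point Interactions and a Criterion for the Stability of Superoscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the time dependent Schr\"odinger equation with arbitrary self-adjoint point interactions on a uniformly discrete subset of the real line, and determine exactly when superoscillations are stable under the time evolution. The criterion is a superexponential growth condition for transfer matrices at complex energies. We evaluate it for all arrays of $\delta$-potentials and for all arrays with bounded interface matrices. Stability holds for finitely many interactions and for the periodic $\delta'$-array. It fails in the Kronig--Penney model, where the solutions belonging to the standard superoscillating sequence grow exponentially. For compactly supported interactions we also enlarge the class of initial data to holomorphic functions of order two and minimal type.
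\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to decide, for an arbitrary array of self-adjoint point interactions on the real line, whether superoscillations are stable under the Schr\"odinger evolution. For a single interaction the answer is always affirmative, by a theorem of Aharonov, Behrndt, Colombo, and Schlosser \cite{ABCS21}. We show that this is false for infinitely many interactions, and we give a condition which is both necessary and sufficient.

Arrays of point interactions have served as solvable models of solids since the work of Kronig and Penney; see \cite{AGHH}. As is customary, we assume that the centers form a finite or infinite set $Y\subset\R$ whose points have mutual distance at least $2r$ for some $r>0$. The interaction at $y\in Y$ is described by an arbitrary unitary matrix $J_y\in\C^{2\times2}$, and the Cauchy problem reads
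\begin{subequations}\label{Cauchy}
\begin{align}
i\partial_t\Psi(t,x)&=-\partial_x^2\Psi(t,x),&& t>0,\ x\in\R\setminus Y,\\
(I-J_y)\binom{\Psi(t,y^+)}{\Psi(t,y^-)}&=i(I+J_y)\binom{\partial_x\Psi(t,y^+)}{-\partial_x\Psi(t,y^-)},&& t>0,\ y\in Y,\label{jump}\\
\Psi(0,x)&=F(x),&& x\in\R\setminus Y.
\end{align}
\end{subequations}
The matrix $J_*=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ corresponds to the absence of an interaction.

A superoscillating sequence consists of band-limited functions which converge to a plane wave with a frequency outside the band. The standard example is
\begin{equation}\label{standard}
F_n(z,k)=\Big(\cos\frac zn+ik\sin\frac zn\Big)^n,\qquad k\in\R,\ |k|>1.
\end{equation}
Its frequencies lie in $[-1,1]$. Since $|F_n(z,k)|\le e^{|k||z|}$, it converges to $e^{ikz}$ not only locally uniformly, but also in the norm
\[
\|F\|_B:=\sup_{z\in\C}|F(z)|e^{-B|z|}
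\]
for every $B>|k|$. The stability problem asks whether convergence of this kind is inherited by the solutions of \eqref{Cauchy}.

For $Y=\{0\}$ this was proved in \cite{ABCS20} for the $\delta$- and $\delta'$-potential, and in \cite[Theorem 4.6, Corollary 5.2]{ABCS21} for every $J_0$, by means of an explicit Green's function. The explicit formula was later replaced by holomorphy and growth assumptions on the Green's function in \cite{ABCS22} and, for $\R\setminus\{0\}$ and data of order less than two, in \cite{S22}. Conditions on the moments of the Green's function are used in \cite{PW22}, and polynomially bounded $C^n$-data are treated in \cite{BS24}. The singular times of the harmonic oscillator are analyzed in \cite{CSSY22}. To the best of our knowledge, neither infinite arrays nor necessary conditions on the interactions have been studied.

\medskip
To state our result, let $M_z(x_0,y)$ be the transfer matrix of the stationary equation $-f''=zf$ from a point $x_0\notin Y$ up to, but not across, the center $y$. Put
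\begin{equation}\label{gamma}
D_y:=\|J_y-J_*\|,\qquad\gamma(x_0,y):=\inf_{\Im z=|y|}\frac{|z|\,\|M_z(x_0,y)\|}{D_y}.
\end{equation}
Here $\gamma=\infty$ if $D_y=0$ or if an interaction strictly between $x_0$ and $y$ decouples the line. Our main result, Theorem~\ref{main}, states that superoscillations are stable, in $L^2_\loc(\R)$ and locally uniformly in $t\ge0$, if and only if
\begin{equation}\label{crit}
\lim_{y\in Y,\ |y|\to\infty}\frac{\log\gamma(x_0,y)}{|y|}=\infty\qquad\text{for every }x_0\in\R\setminus Y.
\end{equation}
No assumption on the matrices $J_y$ is made, and for finite $Y$ the condition is void. Roughly speaking, each remote interaction has to be either extremely weak or hidden behind extremely opaque ones. The criterion has the following consequences.
\begin{itemize}
\item For $\delta$-potentials with bounded strengths $c_y$, stability holds if and only if $\sum_y|c_y|e^{N|y|}<\infty$ for all $N$. Unbounded strengths are classified as well (Example~\ref{exdelta}).
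\item For identical $\delta'$-potentials, stability holds if and only if the number of centers between $0$ and $y$ grows faster than $|y|/\log|y|$ (Example~\ref{exident}).
\item The Kronig--Penney model is unstable. In fact, already the solutions belonging to \eqref{standard} grow exponentially in $n$, for every $|k|>1$ (Theorem~\ref{KP}).
\end{itemize}
In Section~\ref{seccompact} we also treat arbitrary compactly supported interactions and data of order two and minimal type. That result contains \cite[Theorem 4.6]{ABCS21}.

Our proof of \eqref{crit} uses no time dependent Green's function. Bounding a propagator by transfer matrices at complex energies is an idea of Damanik and Tcheremchantsev \cite{DT07,DT08}, and the stationary estimates in Section~\ref{sectransfer} are variants of Weyl's circle argument and of the Combes--Thomas estimate \cite{CT73}. The opacity of $\delta'$-arrays at high energies is known from \cite{AEL94}. For the necessity we construct band-limited functions which see only one center, using Ingham's inequality \cite{I36} in the spirit of the gap theorems for Dirichlet series.

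\section{Transfer matrices for an array of generalized point interactions}\label{sectransfer}

In this section we introduce the Schr\"odinger operator and compare its resolvent with the transfer matrices. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R)$, $[f]_y=f(y^+)-f(y^-)$, and $I_y=(y-r,y+r)$. Derivatives are taken on $\R\setminus Y$. Constants $C$ never depend on the center $y$ or the spectral parameter $z$. With
\[
\Gamma_y^\pm f:=\binom{f(y^+)}{f(y^-)}\pm i\binom{f'(y^+)}{-f'(y^-)}
\]
the condition \eqref{jump} becomes $\Gamma_y^-f=J_y\Gamma_y^+f$. A function which is $C^1$ at $y$ satisfies $\Gamma_y^-f=J_*\Gamma_y^+f$. Let
\[
Hf=-f'',\qquad\dom H=\{f\in H^2(\R\setminus Y):\Gamma_y^-f=J_y\Gamma_y^+f\text{ for all }y\in Y\}.
\]
Since $Y$ is uniformly discrete, the boundary values map $H^2(\R\setminus Y)$ boundedly onto $\ell^2(Y;\C^4)$. Hence $H$ is self-adjoint, see \cite[Chapter 2]{BHS20}, and its graph norm is equivalent to the norm of $H^2(\R\setminus Y)$. Integration by parts gives
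\begin{equation}\label{Green}
(-\Phi'',g)-(\Phi,Hg)=\sum_{y\in Y}\Big(\Phi'(y)\overline{[g]_y}-\Phi(y)\overline{[g']_y}\Big),\qquad\Phi\in H^2(\R),\ g\in\dom H.
\end{equation}

If $J_y$ is diagonal, then \eqref{jump} consists of one condition on each side of $y$, and we call $y$ \emph{separating}. Otherwise \eqref{jump} is equivalent to
\begin{equation}\label{Ly}
\binom{f(y^+)}{f'(y^+)}=L_y\binom{f(y^-)}{f'(y^-)},\qquad L_y=e^{i\theta_y}\begin{pmatrix}a_y&b_y\\c_y&d_y\end{pmatrix},
\end{equation}
with real parameters and $a_yd_y-b_yc_y=1$; see \cite{ADK98}. The $\delta$-potential of strength $c_y$ has $\theta_y=b_y=0$ and $a_y=d_y=1$. The $\delta'$-potential of strength $b_y$ has $\theta_y=c_y=0$ and $a_y=d_y=1$.

By a \emph{solution} on an interval we mean a function with $-f''=zf$ off $Y$ which satisfies the interface conditions at the centers in that interval. For $y>x_0$ the matrix $M_z(x_0,y)$ maps $(f,f')(x_0)$ to $(f,f')(y^-)$. For $y<x_0$ it maps to $(f,f')(y^+)$. If a separating center lies strictly in between, we set $\|M_z\|=\infty$. Otherwise $|\det M_z|=1$, so that $\|M_z^{-1}\|=\|M_z\|\ge1$. Moreover, $\|M_{\bar z}\|=\|M_z\|$.

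The reflection $x\mapsto-x$ transforms arrays into arrays and preserves $D_y$, $|b_y|$, and $\|M_z\|$. We therefore carry out all arguments for $y\to+\infty$ only. It is convenient to work in the lower half-plane, with the notation
\[
\eta=-\Im z\ge1,\qquad\kappa=\sqrt z,\qquad\tau=\Im\kappa>0;\qquad\text{then }\ \eta=2\tau|\Re\kappa|\le2\tau|z|^{1/2}.
\]

\begin{lem}\label{local}
If $-f''=zf$ on an interval $I$ of length $\ell$, then for $x\in\overline I$
\[
|f(x)|+|z|^{-1/2}|f'(x)|\le C_\ell(1+\tau)^{1/2}e^{-\tau\operatorname{dist}(x,\partial I)}\|f\|_{L^2(I)}.
\]
In particular, $|f(x)|+|f'(x)|\le C_\ell|z|\,\|f\|_{L^2(I)}$.
\end{lem}

\begin{proof}
Write $f=f_++f_-$ with $f_\pm=A_\pm e^{\pm i\kappa x}$, and let $\xi=\Re\kappa$. The cosine of the angle between the two exponentials in $L^2(I)$ equals $\frac{|\sin\xi\ell|}{|\xi|\ell}\cdot\frac{\tau\ell}{\sinh\tau\ell}$, which is bounded away from $1$ for $|\kappa|\ge1$. Thus $\|f_\pm\|_{L^2(I)}\le C_\ell\|f\|_{L^2(I)}$, and for a single exponential the estimate follows by direct integration.
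\end{proof}

The flux $q_f=\Im(\bar ff')$ of a solution is continuous across the centers, vanishes at separating centers, and satisfies $q_f'=\eta|f|^2$. This yields three different decay estimates.

\begin{lem}\label{decay}
Let $g$ be a square integrable solution on $(x_0,\infty)$ and put $m(x)=\|g\|_{L^2(x,\infty)}$. Then $q_g=-\eta m^2$, and the following holds with $\tau_0$ and $C$ depending only on $r$.
\begin{itemize}
\item[(i)] If $\tau\ge\tau_0$, then $m(x')\le e^{-\tau(x'-x-2r)/8}\,m(x)$ for $x'\ge x\ge x_0$.
\item[(ii)] If $y\ge x_0+r$ is a non-separating center, then $\eta|b_y|\,m(y)\le C(1+\tau)\,m(y-r)$.
\item[(iii)] If $y\ge x_0+r$ carries a $\delta$-potential, then $|c_y|\,m(y)\le C|z|^2m(y-r)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $g$ and $g'$ are square integrable, $q_g=-\eta m^2$ follows by integrating $q_g'$.

(i) The interval $(x,x+2r)$ contains an open interval of length $r$ without centers. At its midpoint $p$ Lemma~\ref{local} gives
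\[
\eta\,m(x+2r)^2\le|q_g(p)|\le C|z|^{1/2}(1+\tau)e^{-\tau r}m(x)^2.
\]
For $\tau\ge1$ we have $|z|^{1/2}\le\frac\eta{2\tau}+\tau\le\eta(1+\tau)$. Hence $m(x+2r)\le e^{-\tau r/4}m(x)$ if $\tau$ is large enough, and (i) follows by iteration.

(ii) By \eqref{Ly} we have $b_yq_g(y)=\Im\big(e^{-i\theta_y}\overline{g(y^-)}g(y^+)\big)$. Lemma~\ref{local} thus implies $\eta|b_y|m(y)^2\le C(1+\tau)m(y-r)m(y)$.

(iii) Here $\eta|c_y|m(y)^2\le|c_yg(y)||g'(y^+)|=|[g']_y||g'(y^+)|\le C|z|^2m(y-r)m(y)$.
\end{proof}

\begin{lem}\label{resolvent}
Let $x_0<x_1$ with $[x_0,x_1]\cap Y=\emptyset$, let $y\ge x_0+11r$ be a center, and put $M=M_z(x_0,y)$.
\begin{itemize}
\item[(i)] If $\phi\in L^2(\R)$ vanishes on $(x_0,\infty)$, then
$\|(H-z)^{-1}\phi\|_{L^2(I_y)}\le C|z|^{3/2}\|M\|^{-1/2}\|\phi\|$.
\item[(ii)] There is a solution $u$ on $(x_0,\infty)$ with $\|u\|_{L^2(x_0,\infty)}\le C|z|$ and $|(u,u')(y^-)|\ge\|M\|^{-1}$. There is also $\phi\in C_c^\infty(x_0,x_1)$ with $\|\phi\|_{H^2}\le C|z|^3$ and $(H-z)^{-1}\phi=u$ on $(x_1,\infty)$.
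\end{itemize}
\end{lem}

\begin{proof}
(i) Let $g=(H-z)^{-1}\phi$, so that $\|g\|\le\|\phi\|$. Beyond a separating center to the right of $x_0$ we have $g=0$, because $q_g$ vanishes there. So assume $\|M\|<\infty$, and let $M'$ be the transfer matrix from $x_0$ to $y-r$. Choose a solution $\varphi$ with data $(1,0)$ or $(0,1)$ at $x_0$ and $|(\varphi,\varphi')(y-r)|\ge\|M'\|/2$. Then $q_\varphi(x)=\eta\|\varphi\|^2_{L^2(x_0,x)}$.

The Wronskian $W=\varphi g'-\varphi'g$ has constant modulus, and evaluation at $x_0$ gives $|W|\le C|z|\|\phi\|$. At the point $y-r$ the identity $|W|^2=|\bar\varphi g'-\bar\varphi'g|^2-4q_\varphi q_g$ yields
\[
|W|\ge2\eta\,\|\varphi\|_{L^2(x_0,y-r)}\,m(y-r)\ge C^{-1}|z|^{-1}\|M'\|\,m(y-r).
\]
Hence $m(y-r)\le C|z|^2\|M'\|^{-1}\|\phi\|$. By Lemma~\ref{decay}~(i) we also have $m(y-r)\le Ce^{-r\tau}\|\phi\|$. Now multiply the two bounds and use $\|M\|\le C|z|^{1/2}e^{r\tau}\|M'\|$.

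(ii) Let $H_D$ be the self-adjoint operator in $L^2(x_0,\infty)$ with the given interface conditions and a Dirichlet condition at $x_0$. Let $\vartheta$ be smooth, equal to $0$ near $(-\infty,x_0]$ and to $1$ near $[x_1,\infty)$. Put
\[
u=1-\vartheta-(H_D-z)^{-1}\big(\vartheta''-z(1-\vartheta)\big)\quad\text{on }(x_0,\infty).
\]
This is a solution with $u(x_0)=1$ and norm at most $C|z|$. Hence $|(u,u')(y^-)|\ge\|M\|^{-1}$. Finally, $\vartheta u\in\dom H$, and $\phi=(H-z)(\vartheta u)=-\vartheta''u-2\vartheta'u'$ satisfies the stated bound by Lemma~\ref{local} and $u''=-zu$.
\end{proof}

\section{Solution of the Schr\"odinger equation for entire initial data}

Superoscillating functions are bounded but not square integrable. We first explain how they evolve under an arbitrary array. Afterwards we show that under \eqref{crit} the solution depends continuously on the datum with respect to $\|\cdot\|_B$. From now on $K$ denotes a bounded open interval.

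\begin{lem}\label{L1}
For $\phi\in C_c^\infty(K\setminus Y)$ and $t\ge0$ one has $\|e^{itH}\phi\|_{L^1(\R)}\le C_K(1+t)\|\phi\|_{H^2}$.
\end{lem}

\begin{proof}
Choose a smooth function $\rho$ which is comparable to $1+|x|$, is constant near each center, and has bounded derivatives $\rho',\rho''$. Multiplication by $\rho_\varepsilon=\rho/(1+\varepsilon\rho)$ preserves $\dom H$. For $u(t)=e^{itH}\phi$ we get
\[
\Big\|\frac d{dt}e^{-itH}\rho_\varepsilon u(t)\Big\|=\|\rho_\varepsilon''u(t)+2\rho_\varepsilon'u'(t)\|\le C\|\phi\|_{H^2},
\]
uniformly in $\varepsilon\in(0,1)$. Thus $\|\rho u(t)\|\le C_K(1+t)\|\phi\|_{H^2}$, and it remains to note that $1/\rho\in L^2(\R)$.
\end{proof}

For $F\in L^\infty(\R)$ we can therefore define the solution of \eqref{Cauchy} as the distribution
\begin{equation}\label{defPsi}
(\Psi(t;F),\phi):=\int_\R F\,\overline{e^{itH}\phi}\,dx,\qquad\phi\in C_c^\infty(\R\setminus Y).
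\end{equation}
By dominated convergence, $\Psi(t;F)$ is the distributional limit of $e^{-itH}(e^{-\varepsilon x^2}F)$ as $\varepsilon\to0^+$, which is the regularization used in \cite{ABCS22,S22}. We set $\|\Psi(t;F)\|_{L^2(K)}=\infty$ if this distribution is not in $L^2(K)$.

The next lemma estimates the signal which a remote center can send to $K$.

\begin{lem}\label{signal}
Let $x_0\notin Y$ lie to the right of $K$, and let $y\in Y$ be sufficiently large. Let $h$ be compactly supported in $I_y$ and smooth up to $y$ from either side, and put $|h|_8=\max_{l\le8}\sup|h^{(l)}|$. Then
\[
D_y\|e^{-itH}h\|_{L^2(K)}\le Ce^{ty}\gamma(x_0,y)^{-1/34}|h|_8,\qquad t\ge0.
\]
\end{lem}

\begin{proof}
Write $\gamma=\gamma(x_0,y)$, and suppose first that $h\in C_c^\infty(I_y\setminus\{y\})$. Let $\phi\in L^2(K)$ and $\Im\zeta=y$. Since all $H^lh$ are supported in $I_y$,
\[
((H-\zeta)^{-1}h,\phi)=\zeta^{-4}\big(h^{(8)},(H-\bar\zeta)^{-1}\phi\big).
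\]
By Lemma~\ref{resolvent}~(i) and $D_y\le2$, the product of this quantity with $D_y$ is bounded in modulus by $C|\zeta|^{-2}\gamma^{-1/2}|h|_8\|\phi\|$. Inverting the Laplace transform along the line $\Im\zeta=y$ gives
\[
D_y\|e^{-itH}h\|_{L^2(K)}\le Ce^{ty}\gamma^{-1/2}|h|_8.
\]
In the general case we cut $h$ off smoothly within distance $\varepsilon\le1$ of $y$. The removed part has norm at most $C\varepsilon^{1/2}|h|_8$, and the rest has $|\cdot|_8$-norm at most $C\varepsilon^{-8}|h|_8$. Choose $\varepsilon=\gamma^{-1/17}$, or let $\varepsilon\to0$ if $\gamma=\infty$.
\end{proof}

Now let $F$ be entire with $\|F\|_B<\infty$ for some $B>0$. Cauchy's inequality gives $|F^{(l)}(x)|\le(eB)^le^{B|x|}\|F\|_B$. Hence the free solution
\[
\Psi_0(t,x)=\sum_{l=0}^\infty\frac{(it)^l}{l!}F^{(2l)}(x)
\]
and each of its derivatives is bounded by $Ce^{B|x|}\|F\|_B$ for $0\le t\le T$.

We repair the interface conditions one at a time. Fix $\chi\in C_c^\infty(-r,r)$ with $\chi=1$ near $0$. Let $w_y(t)$ be the unique product of $\chi(\cdot-y)$ with a function that is affine on either side of $y$, such that
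\[
\Gamma_y^+w_y(t)=0,\qquad\Gamma_y^-w_y(t)=(J_y-J_*)\Gamma_y^+\Psi_0(t).
\]
Then $\Psi_0+w_y$ satisfies \eqref{jump} at $y$. Put $f_y=-i\partial_tw_y-\partial_x^2w_y$ and
\[
v_y(t)=-e^{-itH}w_y(0)-i\int_0^te^{-i(t-s)H}f_y(s)\,ds.
\]

\begin{thm}\label{suff}
Assume \eqref{crit}. For every entire function $F$ of exponential type the series
\begin{equation}\label{series}
\Psi(t;F)=\Psi_0(t)+\sum_{y\in Y}\big(w_y(t)+v_y(t)\big)
\end{equation}
converges in $L^2_\loc(\R)$, locally uniformly in $t\ge0$. It is a weak solution of \eqref{Cauchy}, and it agrees with \eqref{defPsi} if $F$ is bounded on $\R$. For all $B,T>0$ and all $K$ there is $C$ such that
\begin{equation}\label{wellposed}
\sup_{0\le t\le T}\|\Psi(t;F)\|_{L^2(K)}\le C\|F\|_B.
\end{equation}
If, in addition, $H$ is bounded below and its form domain is a closed subspace of $H^1(\R\setminus Y)$ containing $H^1(\R)$, then \eqref{wellposed} also holds with the norm of $L^\infty(K)$.
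\end{thm}

\begin{proof}
For $0\le t\le T$ we have $|w_y(t)|_8+|f_y(t)|_8\le CD_ye^{B|y|}\|F\|_B$. Lemma~\ref{signal} gives, for large $y$,
\[
\|v_y(t)\|_{L^2(K)}\le Ce^{(B+T)y}\gamma(x_0,y)^{-1/34}\|F\|_B.
\]
By \eqref{crit} this decays faster than any exponential. The finitely many remaining $v_y$ are bounded by unitarity, and only finitely many $w_y$ meet $K$. This proves the convergence and \eqref{wellposed}.

The function $U=\Psi_0+\sum_yw_y$ satisfies all interface conditions and $i\partial_tU=-\partial_x^2U-\sum_yf_y$. Hence $\Psi(0;F)=F$ and $i\frac d{dt}(\Psi,\phi)=(\Psi,H\phi)$ for all compactly supported $\phi\in\dom H$.

If $F\in L^2(\R)$, then $F$ is band-limited by the Paley--Wiener theorem. In this case $U\in C^1(\R;\dom H)$, and Duhamel's formula shows that \eqref{series} equals $e^{-itH}F$. If $F$ is merely bounded on $\R$, we apply this to $F(z)\frac{\sin\varepsilon z}{\varepsilon z}$. As $\varepsilon\to0$, these functions tend to $F$ in $\|\cdot\|_{B+1}$, and also boundedly and pointwise on $\R$. So \eqref{series} agrees with \eqref{defPsi}.

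Under the additional assumption, the form norm is equivalent to the norm of $H^1(\R\setminus Y)$ by the closed graph theorem. Since $w_y+\chi(\cdot-y)\Psi_0\in\dom H$, the functions $w_y$ and $\partial_tw_y$ lie in the form domain. So does $\partial_x^2w_y$, which vanishes near $y$. Therefore $\|v_y(t)\|_{H^1(\R\setminus Y)}\le Ce^{B|y|}\|F\|_B$. The last assertion now follows from the inequality $\|v\|_{L^\infty(K)}^2\le C\|v\|_{L^2(K)}\|v\|_{H^1(K\setminus Y)}$.
\end{proof}

The additional assumption holds, for instance, for $\delta$-potentials with bounded strengths and for $\delta'$-potentials with strengths bounded away from zero.

\section{Characterization of the stability of superoscillations}

In this section we prove that \eqref{crit} is also necessary. For $0\le t_0<T$ we abbreviate
\[
p_{t_0,T,K}(F):=\sup_{t_0\le t\le T}\|\Psi(t;F)\|_{L^2(K)}\in[0,\infty].
\]

\begin{defi}
A sequence $(F_n)_n$ of finite linear combinations of plane waves is \emph{superoscillating} with limit $e^{ik\cdot}$, $k\in\R$, if all its frequencies lie in an interval $[-\sigma,\sigma]$ with $\sigma<|k|$, and $\|F_n-e^{ik\cdot}\|_B\to0$ for some $B$. We say that \emph{superoscillations are stable} if $p_{0,T,K}(F_n-e^{ik\cdot})\to0$ for every such sequence and all $T$ and $K$. We say that the array has property $({\rm B}_{t_0})$ if
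\[
\limsup_{n\to\infty}p_{t_0,T,K}(F_n-e^{ik\cdot})<\infty
\]
for every such sequence, all $T>t_0$, and all $K$.
\end{defi}

These are the sequences of \cite[Corollary 5.2]{ABCS21}. There $F_n$ has $n+1$ terms, which can always be achieved by repeating members of the sequence and inserting zero coefficients.

We begin with band-limited functions which see a single center and are very small in $\|\cdot\|_B$.

\begin{lem}\label{interp}
Let $\sigma=2\pi/r+2$. For $y\in Y$ with $|y|\ge1$ there are $\Phi_0,\Phi_1\in L^2(\R)$, band-limited to $[-\sigma,\sigma]$, which vanish to second order on $Y\setminus\{y\}$ and satisfy
\[
\Phi_0(y)=1,\qquad|\Phi_0'(y)|\le C,\qquad\Phi_1(y)=0,\qquad\Phi_1'(y)=1.
\]
For every $N>0$ there is $B>\sigma$, independent of $y$, such that $\|\Phi_j\|_B+\|\Phi_j''\|_B\le C_Ne^{-N|y|}$ for $j=0,1$.
\end{lem}

\begin{proof}
Ingham's inequality \cite{I36} states that $\sum_y|\alpha_y|^2\le C\int_{-\pi/r}^{\pi/r}|\sum_y\alpha_ye^{iy\xi}|^2d\xi$ for finite sums over $Y$. So the exponentials $e^{iy\xi}$ have a bounded biorthogonal system in $L^2(-\pi/r,\pi/r)$. Taking Fourier transforms, we find $S\in L^2(\R)$, band-limited to $[-\pi/r,\pi/r]$, with $\|S\|\le C$, $S(y)=1$, and $S=0$ on $Y\setminus\{y\}$. With $n=\lceil|y|\rceil$ put
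\[
\Phi_0(z)=S(z)^2\Big(\frac{\sin(z/n)}{\sin(y/n)}\Big)^n,\qquad\Phi_1(z)=\Phi_0(z)\sin(z-y).
\]
The interpolation properties hold because $\Phi_0'(y)=2S'(y)+\cot(y/n)$ and $\frac12\le|y|/n\le1$. Moreover, $|\sin(y/n)|\ge\frac13$ and $|\sin w|\le|w|e^{|w|}$. With $\Lambda=3e^N$ this gives
\[
\Big|\frac{\sin(z/n)}{\sin(y/n)}\Big|^n\le\Big(\frac{3|z|}n\Big)^ne^{|z|}\le e^{-Nn}e^{(\Lambda+1)|z|}.
\]
Thus $\|\Phi_j\|_B\le Ce^{-N|y|}$ for $B=\Lambda+\sigma$, and Cauchy's inequality gives the bound for $\Phi_j''$.
\end{proof}

\begin{lem}\label{jumps}
Assume $({\rm B}_{t_0})$ for some $t_0\ge0$. For all $N$, $T>t_0$, and $K$ there is $C$ such that $u(t)=e^{itH}\phi$, $\phi\in C_c^\infty(K\setminus Y)$, satisfies
\[
|[u(t)]_y|+|[u'(t)]_y|\le Ce^{-N|y|}\|\phi\|_{H^2},\qquad y\in Y,\ |y|\ge1,\ t_0\le t\le T.
\]
\end{lem}

\begin{proof}
Let $\sigma$ and $B$ be as in Lemma~\ref{interp} and put $p=p_{t_0,T,K}$. We claim that $p(P)\le C\|P\|_B$ for all finite sums $P$ of plane waves with frequencies in $[-\sigma,\sigma]$. Otherwise there are such sums with $\|P_n\|_B\to0$ and $p(P_n)\to\infty$. For $k>\sigma$ both $F_n(\cdot,k)$ and $F_n(\cdot,k)+P_n$ are then superoscillating with limit $e^{ik\cdot}$. By the triangle inequality one of them violates $({\rm B}_{t_0})$.

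The estimate extends to all $\Phi(z)=\int_{-\sigma}^\sigma\alpha(\xi)e^{i\xi z}d\xi$ with $\alpha\in L^1$. Indeed, replacing $\xi$ in the exponent by step functions yields finite sums which converge to $\Phi$ in $\|\cdot\|_B$, and boundedly and pointwise on $\R$. Now \eqref{Green} and $Hu(t)=-e^{itH}\phi''$ give
\[
\Phi_j'(y)\overline{[u(t)]_y}-\Phi_j(y)\overline{[u'(t)]_y}=(\Psi(t;\Phi_j),\phi'')-(\Psi(t;\Phi_j''),\phi).
\]
The right hand side is bounded by $Ce^{-N|y|}\|\phi\|_{H^2}$. Take first $j=1$ and then $j=0$.
\end{proof}

The following lemma allows us to estimate a Laplace transform without knowing the function for small times. It is only needed in the case $t_0>0$.

\begin{lem}\label{early}
Let $\psi$ be measurable with $|\psi(t)|\le Q(1+t)$ for $t\geq0$, and put $\widehat\psi(z)=\int_0^\infty e^{-izt}\psi(t)dt$. Let $z=\lambda-i\eta$, $1\le\eta<\eta'$, $R>0$, $0<t_0\le\min\{1,T\}$, and $Q(2+T)e^{-\eta T}\le E\le Q$. If $|\psi|\le E$ on $[t_0,T]$, and $|\widehat\psi(s-i\eta')|\le E$ for $|s-\lambda|\le R$, then
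\[
|\widehat\psi(z)|\le5e^{t_0\eta'}E\,(Q/E)^{\eta'/R}.
\]
\end{lem}

\begin{proof}
Put $\psi_1(\zeta)=\int_0^{t_0}e^{-i\zeta t}\psi(t)dt$. For $\Im\zeta\le-\eta$ we have $|\widehat\psi(\zeta)-\psi_1(\zeta)|\le2E$. The entire function $f(\zeta)=e^{it_0(\zeta+i\eta')}\psi_1(\zeta)$ is bounded by $2Q$ in the half-plane $\Im\zeta\ge-\eta'$, and by $3E$ on the given boundary segment. The rest of the boundary has harmonic measure $\frac2\pi\arctan\frac{\eta'-\eta}R\le\eta'/R$ at $z$. The two constants theorem gives $|f(z)|\le3E(Q/E)^{\eta'/R}$, and the claim follows.
\end{proof}

\begin{prop}\label{nec}
\begin{itemize}
\item[(i)] Property $({\rm B}_0)$ implies \eqref{crit}.
\item[(ii)] If $({\rm B}_{t_0})$ holds for every $t_0>0$, then for every $x_0\notin Y$
\[
\frac1{|y|}\log\frac{\|M_{y^2+i|y|}(x_0,y)\|}{D_y}\to\infty,\qquad y\in Y,\ |y|\to\infty.
\]
\end{itemize}
\end{prop}

\begin{proof}
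Fix $x_0<x_1$ with $[x_0,x_1]\cap Y=\emptyset$, and let $y$ be a large center. Let $Z_y$ be the line $\Im z=-y$ in case (i), and the single point $y^2-iy$ in case (ii). For $\phi\in C_c^\infty(x_0,x_1)$ with $\|\phi\|_{H^2}\le1$ put $u(t)=e^{itH}\phi$ and
\[
g_z=(H-z)^{-1}\phi=-i\int_0^\infty e^{-izt}u(t)\,dt.
\]
The integral converges in the graph norm of $H$. Let $\varepsilon_y$ be the supremum of $|[g_z]_{y'}|+|[g_z']_{y'}|$ over all such $\phi$, all centers $y'\ge y$, and all $z$ with $\operatorname{dist}(z,Z_y)\le1$.

\medskip\noindent
\emph{Step 1. The numbers $\varepsilon_y$ decay faster than any exponential.} Let $\psi(t)$ be $[u(t)]_{y'}$ or $[u'(t)]_{y'}$. Then $\widehat\psi$ is $i$ times the corresponding jump of $g_z$. Since the graph norm of $u(t)$ is constant, $|\psi|\le Q$ with $Q\ge1$ independent of $y'$ and $\phi$. In case (i), Lemma~\ref{jumps} with $T=N$ gives $|\widehat\psi(z)|\le C_Ne^{-Ny}+Qe^{-N(y-1)}$, as required.

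In case (ii) let $N\ge\max\{2,4\tau_0\}$. We apply Lemma~\ref{early} with
\[
t_0=\tfrac1{80},\qquad T=N,\qquad\eta'=Ny,\qquad R=y^2,\qquad E=e^{-Ny/40}.
\]
For large $y$ we have $|\psi|\le E$ on $[t_0,T]$ by Lemma~\ref{jumps}. The points $\zeta$ of the segment satisfy $|\zeta|\le3y^2$, and hence $\Im\sqrt\zeta\ge N/4$. By Lemma~\ref{local} and Lemma~\ref{decay}~(i),
\[
|\widehat\psi(\zeta)|\le Cy^2e^{-N(y-x_1-3r)/32}\le E
\]
for large $y$. We conclude that $|\widehat\psi(z)|\le C_Ne^{-Ny/80}$.

\medskip\noindent
\emph{Step 2. For $z_0\in Z_y$ we have}
\begin{equation}\label{step2}
D_y\|M_{z_0}(x_0,y)\|^{-1}\le C|z_0|^6\varepsilon_y.
\end{equation}
Let $|z-z_0|\le1$. The function $h=g_z'-i\kappa g_z$ is bounded, and to the right of $x_1$ the product $e^{i\kappa x}h$ is constant between the centers. Therefore
\[
|h(y^-)|\le\sum_{y'\ge y}e^{-\tau(y'-y)}|[h]_{y'}|\le C(1+\tau^{-1})|z|^{1/2}\varepsilon_y\le C|z_0|\varepsilon_y.
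\]
Put $A(z)=g_z(y^-)$, which is holomorphic in $z$. All four boundary values of $g_z$ at $y$ differ from those of $A(z)e^{i\kappa(x-y)}$ by at most $C|z_0|\varepsilon_y$. The interface condition for $g_z$ then gives
\[
|A(z)|\,\Big|(J_y-J_*)\binom{1-\kappa}{1+\kappa}\Big|\le C|z_0|\varepsilon_y.
\]
One row of $J_y-J_*$ has norm at least $D_y/\sqrt2$. This row yields
\[
|A(z)(\alpha+\beta\kappa)|\le C|z_0|\varepsilon_y,\qquad\text{where }\ |\alpha|^2+|\beta|^2\ge D_y^2.
\]
The linear factor may vanish, so we use the maximum principle. Let $\kappa_0=\sqrt{z_0}$ and $\kappa=\kappa_0+w/(3|\kappa_0|)$ with $|w|\le1$. Then $|z-z_0|\le1$, and $\alpha+\beta\kappa=\alpha'+\beta'w$ with $D_y\le|\alpha'|+6|z_0||\beta'|$. Taking $w=0$ gives $|\alpha'A(z_0)|\le C|z_0|\varepsilon_y$. On $|w|=1$ we have $|\alpha'+\beta'w|=|\overline{\beta'}+\overline{\alpha'}w|$, so the maximum principle gives the same bound for $|\beta'A(z_0)|$. Hence $D_y|A(z_0)|\le C|z_0|^2\varepsilon_y$. Together with the bound for $h(y^-)$ this implies
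\[
D_y|(g_{z_0},g_{z_0}')(y^-)|\le C|z_0|^3\varepsilon_y.
\]
Choosing for $\phi$ the normalized function from Lemma~\ref{resolvent}~(ii) at the point $z_0$, we obtain \eqref{step2}.

\medskip
Assertion (ii) is immediate from the two steps. In case (i) we use $D_y/\|M_{z_0}\|\le2$ to deduce $\gamma(x_0,y)^{-6}\le C\varepsilon_y$ from \eqref{step2}, and \eqref{crit} follows.
\end{proof}

We arrive at the main result of this paper.

\begin{thm}[Stability of superoscillations]\label{main}
Let $Y\subset\R$ be uniformly discrete and let $J_y$, $y\in Y$, be arbitrary unitary $2\times2$-matrices. Then the following are equivalent.
\begin{itemize}
\item[(i)] Superoscillations are stable.
\item[(ii)] The array has the boundedness property $({\rm B}_0)$.
\item[(iii)] The transfer matrices satisfy \eqref{crit}.
\item[(iv)] For all $B$, $T$, and $K$, the estimate \eqref{wellposed} holds for all entire functions $F$ which are bounded on $\R$.
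\end{itemize}
\end{thm}

\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Proposition~\ref{nec}~(i) gives (ii)$\Rightarrow$(iii), and Theorem~\ref{suff} gives (iii)$\Rightarrow$(iv).
\end{proof}

\begin{rem}
In \cite{ABCS21} convergence is only required on compact subsets of $(0,\infty)\times\R$. For the arrays in Theorem~\ref{bounded} below, excluding $t=0$ does not change the criterion. We do not know whether this is so for all arrays.
\end{rem}

\section{Special cases of arrays and explicit criteria}

In this section we evaluate \eqref{crit} for several families of interactions. We use the following two bounds for the transfer matrices.

\begin{lem}\label{bounds}
Let $x_0\notin Y$, let $y\in Y$ be large, and assume that no center between them is separating.
\begin{itemize}
\item[(i)] Let $\Im z\le-1$, let $u$ be the solution in Lemma~\ref{resolvent}~(ii), and put $m(x)=\|u\|_{L^2(x,\infty)}$. Then $|z|^2\|M_z(x_0,y)\|\ge C^{-1}m(x_0)/m(y-r)$.
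\item[(ii)] If $z=\omega^2+iy$ with $\omega\ge y$, then
\[
\|M_z(x_0,y)\|\le\omega e^{Cy}\prod_{x_0<y'<y}\big(|a_{y'}|+\omega|b_{y'}|+\omega^{-1}|c_{y'}|+|d_{y'}|\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\|M_z\|^{-1}\le|(u,u')(y^-)|\le C|z|m(y-r)$ by Lemma~\ref{local}, and $m(x_0)\le C|z|$.

(ii) Here $|\sqrt z|$ is comparable to $\omega$ and $|\Im\sqrt z|\le\frac12$. Conjugation with $\operatorname{diag}(1,\omega)$ turns the free transfer matrix over a length $\ell$ into a matrix of norm at most $Ce^{\ell/2}$. It replaces $b_{y'}$ by $\omega b_{y'}$ and $c_{y'}$ by $c_{y'}/\omega$. The number of factors is at most $Cy$.
\end{proof}

\begin{thm}\label{bounded}
Assume that, apart from finitely many centers, the interactions are non-separating and the matrices $L_y$ are bounded. Put
\[
\Sigma(y)=\sum_{y'}\log\big(1+|y||b_{y'}|\big),
\]
where the sum extends over the non-separating centers strictly between $0$ and $y$. Then superoscillations are stable if and only if
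\begin{equation}\label{explicit}
\frac1{|y|}\Big(\Sigma(y)+\log\frac1{\|L_y-I\|}\Big)\to\infty,\qquad y\in Y,\ |y|\to\infty.
\end{equation}
If \eqref{explicit} fails, then there are a superoscillating sequence, times $0<t_0<T$, and an interval $K$ with $\limsup_np_{t_0,T,K}(F_n-e^{ik\cdot})=\infty$.
\end{thm}

\begin{proof}
First we check that $D_y$ and $\|L_y-I\|$ are comparable. For $v\in\C^2$ let $f$ be smooth with $(f,f')(y)=v$, and let $\tilde f$ have the data $v$ at $y^-$ and $L_yv$ at $y^+$. Then $|\Gamma_y^+f|=\sqrt2|v|$ and
\begin{align*}
|(J_y-J_*)\Gamma_y^+f|&=|(\Gamma_y^--J_y\Gamma_y^+)(f-\tilde f)|\le C|(L_y-I)v|,\\
\sqrt2\,|(L_y-I)v|&=|(\Gamma_y^--J_*\Gamma_y^+)\tilde f|=|(J_y-J_*)\Gamma_y^+\tilde f|\le CD_y|v|.
\end{align*}

Assume \eqref{explicit}. Fix $x_0$ and $N\ge\tau_0$, and let $\Im z=-y$. We may suppose that $\|M_z\|<\infty$. If $\tau\ge N$, then Lemma~\ref{decay}~(i) gives
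\[
\log\frac{m(x_0)}{m(y-r)}\ge\frac N8(y-x_0-3r).
\]
If $\tau\le N$, then Lemma~\ref{decay}~(ii) and the monotonicity of $m$ give $m(y')\le C_N(1+y|b_{y'}|)^{-1}m(y'-r)$ for all centers $y'\in[x_0+r,y)$. Multiplying these at most $Cy$ inequalities, we get
\[
\log\frac{m(x_0)}{m(y-r)}\ge\Sigma(y)-C_Ny.
\]
Now $|z|\|M_z\|\ge(|z|^2\|M_z\|)^{1/2}$ and $D_y\le2$. Hence Lemma~\ref{bounds}~(i) and \eqref{explicit} imply that $\liminf y^{-1}\log\gamma(x_0,y)\ge N/16$. Since $N$ was arbitrary, \eqref{crit} holds.

Conversely, choose $x_0>0$ to the right of the exceptional centers. Lemma~\ref{bounds}~(ii) with $\omega=y$ gives $\log\|M_{y^2+iy}(x_0,y)\|\le\Sigma(y)+Cy$. So if \eqref{explicit} fails, then by Proposition~\ref{nec}~(ii) property $({\rm B}_{t_0})$ fails for some $t_0>0$.
\end{proof}

\begin{exam}[Identical interactions]\label{exident}
Let $Y$ be infinite and $J_y=J\ne J_*$ for all $y$. If $J$ is diagonal, then $\gamma(x_0,y)=\infty$ for large $|y|$, and superoscillations are stable. Otherwise let $b=b_y$, and let $\nu(y)$ be the number of centers between $0$ and $y$. By Theorem~\ref{bounded}, superoscillations are stable if and only if
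\[
b\ne0\qquad\text{and}\qquad\frac{\nu(y)\log|y|}{|y|}\to\infty.
\]
Note that $b=0$ exactly if $I+J$ is singular. Thus on $Y=\Z$ the unstable interactions are precisely the non-diagonal $J\ne J_*$ with $\det(I+J)=0$. In particular, the periodic $\delta'$-array is stable, even with locally uniform convergence, while the periodic $\delta$-array is not. By the prime number theorem, identical $\delta'$-potentials placed at the primes just fail to be stable.
\end{exam}

\begin{exam}[$\delta$-potentials]\label{exdelta}
Consider $\delta$-potentials with arbitrary strengths $c_y\in\R$. Put $\mu_y=1+\max|c_{y'}|$, the maximum being taken over the centers strictly between $0$ and $y$. Then superoscillations are stable if and only if
\begin{equation}\label{deltacrit}
\frac1{|y|}\log\frac{\mu_y}{\min\{1,|c_y|\}}\to\infty,\qquad y\in Y,\ |y|\to\infty.
\end{equation}
Indeed, the formula for $J_y$ in \cite[Example 3.2]{ABCS21} gives $D_y=2|c_y|(4+c_y^2)^{-1/2}$, which is comparable to $\min\{1,|c_y|\}$. Lemma~\ref{decay}~(iii) and Lemma~\ref{bounds}~(i) give $|z|^4\|M_z\|\ge C^{-1}\mu_y$. Lemma~\ref{bounds}~(ii) with $\omega=y+\mu_y$ gives the opposite bound, and altogether
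\[
C^{-1}\mu_y^{1/4}\le\inf_{\Im z=y}|z|\,\|M_z(x_0,y)\|\le(y+\mu_y)^3e^{Cy}.
\]
So \eqref{deltacrit} is equivalent to \eqref{crit}. For bounded strengths it says that $\sum_y|c_y|e^{N|y|}<\infty$ for all $N$. On $Y=\Z$ both $c_y=e^{-y^2}$ and $c_y=e^{y^2}$ are stable, whereas every sequence with $e^{-N|y|}\le|c_y|\le e^{N|y|}$ for some $N$ is unstable.
\end{exam}

\section{The standard superoscillating sequence in the Kronig--Penney model}

The divergent sequences in Theorem~\ref{bounded} come from an indirect argument. In the Kronig--Penney model we now show that the sequence \eqref{standard} itself diverges, and that it does so at positive times.

\begin{thm}\label{KP}
Let every point of $Y=\Z$ carry a $\delta$-potential of strength $c\ne0$. Let $|k|>\rho>1$ and $T>0$. Then there is $t_0\in(0,T)$ such that
\[
\sup_{t_0\le t\le T}\|\Psi(t;F_n(\cdot,k))\|_{L^2(0,1)}\ge\rho^n\qquad\text{for all large }n.
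\]
\end{thm}

\begin{proof}
Write $F_n=F_n(\cdot,k)$; constants do not depend on $n$. For real $x$ we have $1\le|F_n(x)|\le\min\{|k|^n,e^{|k||x|}\}$. The function $f=\cos+ik\sin$ satisfies $f(\theta+w)=f(\theta)\cos w+f'(\theta)\sin w$ and $|f'(\theta)|\le|k||f(\theta)|$ for real $\theta$. Hence $|F_n(x+w)|\le|F_n(x)|e^{|k||w|}$ for $w\in\C$, and Cauchy's inequality gives
\begin{equation}\label{Fnder}
|F_n^{(l)}(x)|\le(e|k|)^l|F_n(x)|.
\end{equation}
Choose $\tau_1>0$ with $|k|e^{-2\tau_1}>\rho$, and $A>0$ with $|k|e^{-TA\tau_1}\le1$. Put $s_n=\max_{y\in\mathbb N}|F_n(y)|e^{-\tau_1y}$. Taking $y$ nearest to $\pi n/2$ we find
\begin{equation}\label{sn}
s_n\ge\tfrac12\big(|k|e^{-2\tau_1}\big)^n,\qquad\sum_{y\ge1}|F_n(y)|e^{-\tau_1y}\le Cns_n.
\end{equation}
For the second estimate, bound the first $Cn$ terms by $s_n$ and use $|F_n|\le|k|^n$ for the others.

\medskip\noindent
\emph{Step 1. Choice of the energy.} By Cauchy's inequality for power series there is $\mu$ with $|\mu|=e^{-\tau_1}$ and $|\sum_{y\ge1}F_n(y)\bar\mu^y|\ge s_n$. Write $\mu=e^{i\kappa_0}$ with $\Re\kappa_0\in[-An-2\pi,-An]$. Since $|\sin\kappa_0|\ge\sinh\tau_1$, Rouch\'e's theorem provides $\kappa=\kappa_0+O(1/n)$ with
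\[
2\cos\kappa+c\,\frac{\sin\kappa}\kappa=\mu+\mu^{-1}.
\]
Then $z=\kappa^2$ satisfies $|z|=A^2n^2+O(n)$ and $\Im z=-2A\tau_1n+O(1)$. The Floquet solution defined by
\[
u(x)=\frac{\sin\kappa(1-x)+\mu\sin\kappa x}{\sin\kappa}\quad\text{on }[0,1],\qquad u(x+1)=\mu u(x),
\]
satisfies the interface conditions, and $u(y)=\mu^y$ for $y\in\Z$. Let $\vartheta$ be smooth, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. Put $g=\vartheta u$ and $\phi=(H-z)g\in C_c^\infty(0,1)$. Then $\|\phi\|\le Cn$ and $\|\phi\|_{H^2}\le Cn^3$.

\medskip\noindent
\emph{Step 2. A lower bound.} By \eqref{Fnder}, the function $\Phi=-\sum_{l\ge0}(-1)^l\bar z^{-l-1}F_n^{(2l)}$ solves $-\Phi''-\bar z\Phi=F_n$ and satisfies $|\Phi+F_n/\bar z|\le C|z|^{-2}|F_n|$. Since $g$ decays exponentially, \eqref{Green} remains valid and gives
\[
\int_\R F_n\bar g\,dx=(\Phi,\phi)-c\sum_{y\ge1}\Phi(y)\bar\mu^y.
\]
The first term is bounded. By \eqref{sn}, the sum has modulus at least $|z|^{-1}s_n(1-Cn/|z|)$. The function $\psi(t)=\overline{(\Psi(t;F_n),\phi)}$ has the Laplace transform $\widehat\psi(\zeta)=i\int_\R\overline{F_n}\,(H-\zeta)^{-1}\phi\,dx$. Therefore
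\[
|\widehat\psi(z)|\ge C^{-1}n^{-2}s_n\qquad\text{for large }n.
\]

\medskip\noindent
\emph{Step 3. An upper bound.} By Lemma~\ref{L1} we have $|\psi(t)|\le Q(1+t)$ with $Q=Cn^3|k|^n$. Consider the segment $\Im\zeta=-A'n$, $|\Re\zeta-\Re z|\le n^2$. On it $\Im\sqrt\zeta\ge A'/(2\sqrt{A^2+2})$ for large $n$. Fix $A'\ge3A\tau_1$ so large that this exceeds $\max\{\tau_0,8|k|+8\}$. Then Lemma~\ref{decay}~(i), applied on both half lines, and $|F_n(x)|\le e^{|k||x|}$ show that $|\widehat\psi(\zeta)|\le Cn$ on the segment.

Choose $0<t_0<\min\{1,T\}$ with $\rho e^{t_0A'}<|k|e^{-2\tau_1}$. Suppose that the supremum in the theorem is less than $\rho^n$ for some large $n$. Then Lemma~\ref{early} applies with $E=n^4\rho^n$, $\eta'=A'n$, and $R=n^2$, and gives $|\widehat\psi(z)|\le Cn^4(\rho e^{t_0A'})^n$. This contradicts Step 2 and \eqref{sn}.
\end{proof}

\begin{rem}
The exponential rate is optimal. By Floquet theory each plane wave evolves unitarily in $L^2(0,1)$, and the moduli of the coefficients of $F_n(\cdot,k)$ sum to $|k|^n$. So the supremum in Theorem~\ref{KP} never exceeds $|k|^n$.
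\end{rem}

\section{Compactly supported interactions and initial data of order two}\label{seccompact}

If the interaction is confined to a bounded interval, its form is irrelevant and much larger data are admissible. In this section $H$ denotes any self-adjoint operator in $L^2(\R)$ with the following property: for some $R>0$, every $f\in H^2(\R)$ vanishing on $[-R,R]$ lies in $\dom H$ and satisfies $Hf=-f''$. This includes all finite arrays, also in the presence of a real, integrable, compactly supported potential.

Let $0<\alpha<\frac\pi4$. As in \cite{ABCS21} we consider functions $F$ which are holomorphic near the double sector $S=\{z:\arg z\in[0,\alpha]\cup[\pi,\pi+\alpha]\}\cup\{0\}$, and we put
\[
N_\sigma(F)=\sup_{z\in S}|F(z)|e^{-\sigma|z|^2}.
\]

\begin{thm}\label{compact}
Assume that $N_\sigma(F)<\infty$ for every $\sigma>0$. Then $\Psi(t;F)=\lim_{\varepsilon\to0^+}e^{-itH}(e^{-\varepsilon x^2}F)$ exists in $L^2_\loc(\R)$, locally uniformly in $t\ge0$, and
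\begin{equation}\label{ordertwo}
\sup_{0\le t\le T}\|\Psi(t;F)\|_{L^2(K)}\le CN_\sigma(F)\qquad\text{whenever }4\sigma T<\sin2\alpha.
\end{equation}
For a single generalized point interaction one also has $\|\Psi(t;F)\|_{L^\infty(K)}\le Ct^{-1/2}N_\sigma(F)$ for $0<t\le T$.
\end{thm}

\begin{proof}
Since $N_\sigma(e^{-\varepsilon z^2}F-F)\to0$ for every $\sigma>0$, it suffices to prove the estimates for $F$ with Gaussian decay in $S$. Choose $\theta\in C_c^\infty(\R)$ with $\theta=1$ on $K\cup[-R,R]$, and $R_1$ with $\operatorname{supp}\theta\subset(-R_1+2,R_1-2)$. Split $F=F^{\rm in}+F^{\rm out}$ on $\R$, where $F^{\rm in}$ is the restriction to $[-R_1,R_1]$. The norms of $F^{\rm in}$ in $L^1$ and $L^2$ are bounded by $CN_\sigma(F)$.

Let $U(t)$ be the free evolution of $F^{\rm out}$. In its representation by the free kernel $(4\pi it)^{-1/2}e^{i(x-w)^2/4t}$ we rotate the two half lines to the rays $w=\pm(R_1+se^{i\alpha})$, $s\geq0$. For $|x|\le R_1-1$ we have $\Im(x-w)^2\ge s^2\sin2\alpha+2s\sin\alpha$ on these rays. Hence, for $0<t\le T$,
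\begin{align*}
|U(t,x)|+|\partial_xU(t,x)|&\le\frac{CN_\sigma(F)}{t^{3/2}}\int_0^\infty(1+s)e^{\sigma(R_1+s)^2-\frac{s^2\sin2\alpha}{4T}}e^{-\frac{s\sin\alpha}{2t}}ds\le\frac{CN_\sigma(F)}{t^{1/2}}.
\end{align*}
Duhamel's formula for $(1-\theta)U$ reads
\[
e^{-itH}F^{\rm out}=(1-\theta)U(t)-i\int_0^te^{-i(t-s)H}\big(2\theta'\partial_xU(s)+\theta''U(s)\big)ds.
\]
To justify it, convolve $F^{\rm out}$ with a mollifier supported in $(-1,1)$. The convolved datum lies in $H^2(\R)$, and the bound for $U$ is preserved on $\operatorname{supp}\theta$, so we can pass to the limit by dominated convergence. The first term on the right vanishes on $K$, and \eqref{ordertwo} follows by unitarity.

For a single interaction the kernel of $e^{-itH}$ is known explicitly \cite{ABD95,ABCS21}, and it is bounded by $Ct^{-1/2}$ for $0<t\le T$; see \cite[Lemma 2.3]{ABCS21}. The last estimate then follows from $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$.
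\end{proof}

\begin{rem}
For the data in \cite{ABCS21} the Gaussian regularization agrees with the improper integral used there, by \cite[Proposition 2.1]{ABCS22}. Convergence with a weight $e^{-C|z|}$ implies convergence in every $N_\sigma$. Hence Theorem~\ref{compact} contains \cite[Theorem 4.6]{ABCS21}. The growth condition cannot be relaxed to $N_\sigma(F)<\infty$ for a single $\sigma>0$. Indeed, the free solution with datum $e^{-i\sigma x^2}$ is
\[
(1-4\sigma t)^{-1/2}\exp\Big(\frac{-i\sigma x^2}{1-4\sigma t}\Big),
\]
and it blows up at $t=1/(4\sigma)$.
\end{rem}

\end{document}
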